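\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[theorem]
\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\Clo}{\mathrm{Clo}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\cS}{\mathsf S}
\newcommand{\cP}{\mathsf P}
\newcommand{\cA}{\mathsf A}
\newcommand{\cC}{\mathsf C}
\newcommand{\cD}{\mathsf D}

\title{Projective algebras and semisimple clones.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all one-sorted finitary varieties in which every algebra is
projective. They are the finite products of matrix powers of sets, matrix powers
of pointed sets, and an affine variety given by a left ideal in a semisimple
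ring. For a countable signature it is enough to test the algebras with at most
$\aleph_1$ generators, and this bound is sharp.

\medskip
2020 Math. Subj. Class. 08B30, 08A40, 18C10
\end{abstract}

\section{Introduction.}

Every module over a ring is projective exactly when the ring is semisimple, and
the Wedderburn--Artin theorem lists these rings. The condition makes sense in any
variety of algebras. It says that every surjective homomorphism has a section,
so it is the axiom of choice for the category of algebras.

The stronger condition that every algebra is \emph{free} is well understood. By
the work of Givant \cite{G} (see also Palyutin \cite{Pa1}) the only nontrivial
examples are sets, pointed sets, and vector spaces or affine spaces over a
division ring. Kearnes, Kiss and Szendrei \cite{KKS} obtained the same list
assuming only that the finitely generated algebras are free. More recently
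Kearnes, Moorhead and Szendrei \cite{KMS} characterised the locally finite
varieties in which subalgebras of free algebras are free. The question with
`projective' in place of `free' has circulated on MathOverflow, and we know of no
published answer.

In this paper we answer it for one-sorted finitary varieties, with no restriction
on the size of the signature or of the free algebras. Every algebra is projective
if and only if the clone of the variety is {\it semisimple} in the sense of
section \ref{semi}. The answer is not just the closure of Givant's list under
products and matrix powers, as example \ref{torsors} shows. We also find how much
of the hypothesis is needed. For a countable signature the algebras with at most
$\aleph_1$ generators suffice, while the countably generated ones do not.

The proof adjoins a base point and decomposes the underlying set functor into a
product of minimal retracts. On each of them either the Eckmann--Hilton argument
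\cite{EH} produces a vector space, or all operations are unary and their group of
symmetries is trivial. The base point is removed at the end.

The closest general structure theorem is that of Hart, Starchenko and Valeriote
\cite{HSV}. It splits a superstable variety of countable signature into an affine
and a combinatorial factor. Our result has the same shape, but we do not use
theirs. We do borrow three classical arguments. Lemma \ref{rect} is the order
property argument from the model theory of Horn classes \cite{BM,Pa2}. Lemma
\ref{bass} adapts an argument of Bass \cite{B}. The dichotomy for minimal
retracts follows the pattern of P\'alfy's theorem \cite{Pal}.

\section{Clones and representable functors.}

All varieties are one-sorted and finitary, and all algebras are nonempty. Nothing
is lost, since an empty algebra is always projective. An algebra is
{\it projective} if every surjective homomorphism onto it has a section.
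Equivalently, it is a retract of a free algebra.

The {\it clone} $\Clo(\V)$ of a variety $\V$ consists of the terms of arity
$p\ge 1$ modulo the identities of $\V$. It determines the algebras and the
homomorphisms, because a constant is the value of a constant unary operation. The
{\it product} of two clones and the $n$-th {\it matrix power} of a clone,
$n\ge1$, have as their operations of arity $p$
$$(\cC\times\cD)(p)=\cC(p)\times\cD(p),\qquad \cC^{[n]}(p)=\cC(np)^n .$$
We use two standard facts \cite{GLP,T,M}.
\begin{itemize}
\item[(F1)] Up to isomorphism, the $\cC\times\cD$-algebras are the products
$A\times B$ of a $\cC$-algebra and a $\cD$-algebra. Their homomorphisms are the
products of homomorphisms.
\item[(F2)] Up to isomorphism, the $\cC^{[n]}$-algebras are the powers $A^n$ of
$\cC$-algebras. Their homomorphisms are the $n$-th powers of homomorphisms.
\end{itemize}

We write $\V_*$ for the variety of pairs $(A,0)$, where $A\in\V$ and $\{0\}$ is a
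subalgebra of $A$. Its one-element algebra is both initial and terminal. The free
algebra of $\V_*$ on a set $Y$ is denoted by $F(Y)$.

\begin{defin}
An {\it object} is a functor $X=\Hom(Q,-):\V_*\to Set$, where $Q\in\V_*$ is
finitely generated. A {\it map} of objects is a natural transformation. A
{\it closed subobject} of $X$ is a subfunctor represented by a quotient of $Q$.
The object $X$ is {\it minimal} if it is nonzero and its only closed subobjects
are $0$ and $X$, that is, if $Q$ is simple.
\end{defin}

By the Yoneda lemma the category of objects is dual to the category of finitely
generated algebras of $\V_*$. Objects are closed under finite products, and
equalisers are closed subobjects. The underlying set functor is an object, which
we denote by $I$. The maps $I^p\to I$ are the operations of $\Clo(\V_*)$.

We reason with elements: $x\in X$ means $x\in X(A)$ for an arbitrary algebra $A$.
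A map is {\it injective} if all its components are. Each $X(A)$ contains the zero
homomorphism $0$, and every map preserves it. The $i$-th {\it axis} of
$X_1\times\dots\times X_k$ consists of the elements whose other coordinates
are~$0$.

\section{\label{semi}Semisimple clones.}

Let $\cS$ be the clone of sets, which contains only the projections. Let $\cP$ be
the clone of pointed sets, which contains the projections and the constant
operations $0$. An operation of $\cP^{[n]}$ assigns to each of its $n$ output
coordinates either one coordinate of one of its arguments or the base point. The
operations of $\cS^{[n]}$ are those which never assign the base point.

For a unital ring $R$ and a left ideal $K$, let $\cA(R,K)$ be the clone of formal
linear combinations
$$r_1x_1+\dots+r_px_p,\qquad r_i\in R,\quad 1-(r_1+\dots+r_p)\in K .$$
These clones are familiar from the theory of affine algebras \cite{Sz}.

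\begin{defin}
A clone is {\it semisimple} if it is isomorphic to
$$\cS^{[m_1]}\times\dots\times\cS^{[m_a]}\times
\cP^{[n_1]}\times\dots\times\cP^{[n_b]}\times\cA(R,K),$$
where $a,b\ge0$, the ring $R$ is semisimple (possibly zero), and $K$ is a left
ideal of $R$.
\end{defin}

\begin{example}
The clone $\cS\times\cS$ is the clone of rectangular bands.
\end{example}

\begin{example}
The algebras of $\cA(R,R)$ are the $R$-modules, and those of $\cA(R,0)$ are the
affine spaces over $R$. We have $\cA(R,R)^{[n]}=\cA(M_n(R),M_n(R))$ and
$\cA(R,K)\times\cA(R',K')=\cA(R\times R',K\times K')$.
\end{example}

\begin{example}
For a division ring $D$ we have $\cA(D,0)^{[n]}=\cA(M_n(D),K)$, where $K$ is the
annihilator of the column $(1,\dots,1)^T$. So every finite product of matrix
powers of the clones in Givant's list is semisimple.
\end{example}

\begin{example}\label{torsors}
The semisimple clone $\cA(M_2(D),0)$ is not such a product. Indeed, its only
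unary operation is the identity. This excludes pointed sets, vector spaces and
proper matrix powers as factors. It contains the Mal'cev operation $x-y+z$, which
excludes $\cS$. A product of the remaining clones is $\cA(R,0)$ with $R$ a
product of division rings. But $\cA(R,0)$ determines $R$, as the ring of its
binary operations $rx+(1-r)y$.
\end{example}

\begin{lemma}\label{easy}
If $\Clo(\V)$ is semisimple, then every surjective homomorphism in $\V$ has a
section and every injective homomorphism has a retraction.
\end{lemma}

\begin{proof}
By (F1) and (F2) it is enough to treat $\cS$, $\cP$ and $\cA(R,K)$. The first two
cases are clear.

In the third case $K=R(1-e)$ for an idempotent $e$, and $x\mapsto ex$ is an
operation of the clone. Let $h:A\to B$ be a homomorphism. Choose $a\in A$ and take
$ea$ and $h(ea)$ as the origins of $A$ and $B$. Substitute the origin for $z$ in
the operations $x-z+y$ and $rx+(1-r)z$. This makes $A$ and $B$ into $R$-modules,
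since the module axioms with origin $z$ are identities of $\cA(R,0)$. The map $h$
is linear.

If $\sum r_ix_i$ belongs to the clone, then $(1-\sum r_i)e=0$. So the clone
satisfies
$$\textstyle\sum r_ix_i=\sum r_ix_i+(1-\sum r_i)\,ez .$$
Hence every operation is the corresponding linear combination in the module, and
linear maps are homomorphisms. It remains to use the semisimplicity of $R$.
\end{proof}

\section{Rectangles, retracts and colimits.}

This section collects the consequences of projectivity which the main proof
needs. Let $\V$ be a variety of signature $L$, and put
$\kappa=(|L|+\aleph_0)^+$. Throughout the section we assume:
\begin{equation}\tag{$*$}
\text{every algebra of $\V$ with at most $\kappa$ generators is projective.}
\end{equation}

\begin{lemma}\label{rect}
Let $\varphi(x,y)$ be an equation between two terms, where $x$ and $y$ are tuples
of variables. If $\varphi(a,c)$, $\varphi(a,d)$ and $\varphi(b,c)$ hold in an
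algebra $A\in\V$, then so does $\varphi(b,d)$.
\end{lemma}

\begin{proof}
Suppose not. For $\alpha<\kappa$ define tuples $x_\alpha,y_\alpha$ in $A^\kappa$
by
$$(x_\alpha(i),y_\alpha(i))=(b,c)\ \text{ for } i<\alpha,\qquad
(x_\alpha(i),y_\alpha(i))=(a,d)\ \text{ for } i\ge\alpha .$$
Then $\varphi(x_\alpha,y_\beta)$ holds if and only if $\alpha\le\beta$. By $(*)$
the subalgebra generated by these tuples embeds in a free algebra. There we can
write $(x_\alpha,y_\alpha)=t_\alpha(v_\alpha)$, where $t_\alpha$ is a tuple of
terms and $v_\alpha$ is a tuple of distinct free generators.

There are fewer than $\kappa$ tuples of terms, and $\kappa$ is regular and
uncountable. By the $\Delta$-system lemma and the pigeonhole principle there are
$\alpha<\beta$ such that $t_\alpha=t_\beta$ and each generator common to
$v_\alpha$ and $v_\beta$ has the same position in both. Some permutation of the
generators then exchanges $v_\alpha$ and $v_\beta$. The induced automorphism takes
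the true equation $\varphi(x_\alpha,y_\beta)$ to the false equation
$\varphi(x_\beta,y_\alpha)$, a contradiction.
\end{proof}

\begin{lemma}\label{e}
There is a unary term $e$ such that $\{e(a)\}$ is a subalgebra for all
$a\in A\in\V$.
\end{lemma}

\begin{proof}
The map from the free algebra on $x$ to the one-element algebra has a section.
Let $e(x)$ be its value.
\end{proof}

\begin{lemma}\label{pointed}
Every countably generated algebra $B\in\V_*$ is projective in $\V_*$.
\end{lemma}

\begin{proof}
Choose a surjection $\pi:F(Y)\to B$ with $Y$ countable. Let $B'$ be the coproduct
in $\V_*$ of countably many copies of $B$, with coprojections $\iota_i$. Let
$\pi':F(Y\times\omega)\to B'$ be the induced surjection. As an algebra of $\V$,
$B'$ is countably generated. So $\pi'$ has a section $s$ in $\V$, which need not
preserve $0$.

The element $s(0)$ is a term in finitely many generators. Choose $i$ so that none
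of them lies in $Y\times\{i\}$. Let $p:F(Y\times\omega)\to F(Y)$ send $(y,i)$ to
$y$ and all the other generators to $0$. Let $q:B'\to B$ be the identity on the
$i$-th copy and zero on the others. Then $ps(0)=0$ and $\pi p=q\pi'$. Hence
$ps\iota_i$ is a section of $\pi$ which preserves $0$.
\end{proof}

In particular, every closed subobject of an object is a retract of it. So every
object is a retract of some $I^n$, and every map is the restriction of a tuple of
terms.

\begin{lemma}\label{axes}
\begin{itemize}
\item[(a)] Two maps $X_1\times\dots\times X_k\to Y$ which agree on each axis are
equal.
\item[(b)] Let $f:X\times Z\to Y$ be a map and $x,x'\in X(A)$. If
$f(x,z)=f(x',z)$ for one $z\in Z(A)$, then this holds for all $z\in Z(A)$.
\end{itemize}
\end{lemma}

\begin{proof}
Lemma \ref{rect} applies to equations between maps: work coordinatewise and treat
$0$ as one more parameter. In (a) with $k=2$, the equation holds at $(0,0)$,
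$(0,x_2)$ and $(x_1,0)$, hence at $(x_1,x_2)$. The general case follows by
induction. In (b), regard $f(x,z)=f(x',z)$ as an equation in the two groups of
variables $(x,x')$ and $z$. It holds at $((x,x),z)$, $((x,x),z')$ and
$((x,x'),z)$, hence at $((x,x'),z')$.
\end{proof}

We refer to (b) as the {\it term condition}.

\begin{lemma}\label{dcc}
An object has no infinite strictly descending chain of closed subobjects.
\end{lemma}

\begin{proof}
Such a chain is a strictly ascending chain of congruences on a finitely generated
algebra $Q$. Let $\theta$ be its union. The projection $p:Q\to Q/\theta$ has a
section $s$. Then $\theta$ is generated by the finitely many pairs $(q,spq)$,
where $q$ runs through the generators of $Q$. So the chain stops.
\end{proof}

For an endomorphism $\eta$ of a finitely generated algebra $Q\in\V_*$, let
$C_\eta$ be the colimit of
$Q\stackrel{\eta}{\to}Q\stackrel{\eta}{\to}\cdots$. Its coprojections $c_j$
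satisfy $c_{j+1}\eta=c_j$. By lemma \ref{pointed} there are homomorphisms
$$s:C_\eta\to F(Y),\qquad p:F(Y)\to C_\eta,\qquad ps=1 .$$
Since $Q$ is finitely generated, there is a finite set $Y_0\subseteq Y$ with
$sc_0(Q)\subseteq F(Y_0)$. We use this notation in the next two proofs.

\begin{lemma}\label{bass}
Every injective map $h:X\to X$ is invertible.
\end{lemma}

\begin{proof}
Let $\eta:Q\to Q$ be dual to $h$, and let $\rho:F(Y)\to F(Y_0)$ send the other
generators to $0$. The restriction of $p$ to $F(Y_0)$ equals $c_j\lambda$ for some
$j$ and some $\lambda:F(Y_0)\to Q$. Put $\mu=\lambda\rho s$. Then
$$c_j\mu c_0=psc_0=c_0=c_j\eta^j .$$
As $Q$ is finitely generated, we may increase $j$, composing $\lambda$ with a power
of $\eta$, so that $\mu c_0=\eta^j$. Thus $\eta^j=(\mu c_{j+1})\eta^{j+1}$.
Dually, $h^j=h^{j+1}w$ for some map $w$. Injectivity gives $hw=1$, so $h$ is
bijective with inverse $w$.
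\end{proof}

\begin{lemma}\label{endo}
Every nonzero endomorphism of a minimal object is invertible.
\end{lemma}

\begin{proof}
Let $\eta$ be a nonzero endomorphism of a finitely generated simple algebra $Q$.
It is injective. So $C_\eta$ is an increasing union of simple algebras and is
itself simple.

For $y\notin Y_0$, let $\pi_y:F(Y)\to F(\{y\})$ send all the other generators to
$0$. Then $\pi_ys$ vanishes on $c_0(Q)$, so it is zero by simplicity. Write an
element of $s(C_\eta)$ as $t(v,y_1,\dots,y_k)$, where $v$ lists $Y_0$ and the
$y_i$ are distinct generators outside $Y_0$. We have just seen that $t$ vanishes
on the axis of each $y_i$. By lemma \ref{axes}(a),
$t(v,y_1,\dots,y_k)=t(v,0,\dots,0)$.

Therefore $s(C_\eta)\subseteq F(Y_0)$, and $C_\eta=p(F(Y_0))$ is finitely
generated. So some $c_j=c_{j+1}\eta$ is surjective. Since $c_{j+1}$ is injective,
$\eta$ is surjective.
\end{proof}

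\begin{lemma}\label{kernel}
For every map $f:X\to Y$ there are maps $r_1,r_2:X\times X\to X$ such that
\begin{itemize}
\item[(a)] $fr_1=fr_2$;
\item[(b)] if $fx=fy$, then $r_1(x,y)=x$ and $r_2(x,y)=y$;
\item[(c)] if $fy=fy'$, then $r_1(x,y)=r_1(x,y')$ and $r_2(y,x)=r_2(y',x)$ for
all $x$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $(r_1,r_2)$ be a retraction of $X\times X$ onto the closed subobject
$\{(x,y)\mid fx=fy\}$. This gives (a) and (b). If $fy=fy'$, then
$r_1(y,y)=y=r_1(y,y')$. The term condition gives the first equation of (c), and
the second is symmetric.
\end{proof}

\begin{remark}\label{swap}
Properties (a)--(c) are preserved if $r_1(x,y)$ and $r_2(x,y)$ are replaced by
$r_2(y,x)$ and $r_1(y,x)$.
\end{remark}

\section{Projective algebras and semisimple clones.}

\begin{theorem}\label{decomp}
Suppose that $\V$ satisfies $(*)$. Then
\begin{itemize}
\item every object is a finite product of minimal objects;
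\item every nonzero map between minimal objects is invertible.
\end{itemize}
\end{theorem}

\begin{proof}
Let $X\ne0$. By lemma \ref{dcc} it has a minimal closed subobject $U$. Choose a
retraction $\varepsilon:X\to U$ and put $X_0=\{x\mid\varepsilon x=0\}$. This is a
proper closed subobject of $X$. We will show that $X\cong U\times X_0$. The first
assertion then follows from lemma \ref{dcc}.

Apply lemma \ref{kernel} to $\varepsilon$, and define $m:U\times U\to U$ by
$m(u,v)=\varepsilon r_1(u,v)$. Then $m(u,u)=u$, and by (a) and (c)
$$\varepsilon r_1(x,y)=\varepsilon r_1(x,\varepsilon y)
=\varepsilon r_2(x,\varepsilon y)=\varepsilon r_2(\varepsilon x,\varepsilon y)
=m(\varepsilon x,\varepsilon y).$$
Since $m\neq0$, it is nonzero on one of the axes. By remark \ref{swap} we may
assume that $m(0,-)$ is nonzero, hence invertible by lemma \ref{endo}. By the term
condition $m(u,-)$ is injective for every $u$. So $(u,v)\mapsto(u,m(u,v))$ is
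invertible by lemma \ref{bass}. Its inverse provides a map $d:U\times U\to U$ with
$m(u,d(u,w))=w$. Define
$$\tau:X\times U\to X,\qquad \tau(x,w)=r_1(x,d(\varepsilon x,w)).$$
Then $\varepsilon\tau(x,w)=w$.

Suppose that $\varepsilon x=\varepsilon x'$ and $\tau(x,w)=\tau(x',w)$. Then
$r_1(x,v)=r_1(x',v)$ for $v=d(\varepsilon x,w)$. By the term condition the same
holds for $v=\varepsilon x$, and (b) gives $x=x'$. It follows that both maps
$$X\to U\times X_0,\quad x\mapsto(\varepsilon x,\tau(x,0)),\qquad\quad
U\times X_0\to X,\quad (w,x)\mapsto\tau(x,w)$$
are injective. Their two composites are invertible by lemma \ref{bass}. So
$X\cong U\times X_0$.

For the second assertion let $f:U\to U'$ be a nonzero map between minimal objects,
and apply lemma \ref{kernel} to $f$. The map $fr_1=fr_2$ restricts to $f$ on the
diagonal, so it is nonzero on one of the axes. Hence one of the endomorphisms
$r_2(-,0)$ and $r_1(0,-)$ of $U$ is nonzero, and so invertible. By (c) it is
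constant on the fibres of $f$. Therefore $f$ is injective.

Next we find a nonzero map $U'\to U$. Choose an algebra $A$ and an element
$u\ne0$ of $U(A)$. For $a,b\in A$ put
$$a\mathrel\theta b\iff g(a)=g(b)\ \text{ for all maps } g:I\to U .$$
Let $g:I^n\to U$ be a map. Its restriction to an axis is a map $I\to U$. So, by the
term condition, the value of $g$ does not change when one argument is replaced by
a $\theta$-related element. Applying this to the composites of the basic
operations with maps $I\to U$, we see that $\theta$ is a congruence.

Since every object $X$ is a retract of some $I^n$, we also see that two elements
of $X(A)$ have the same image in $X(A/\theta)$ if and only if they have the same
image under every map $X\to U$. In particular, the image $\bar u$ of $u$ in
$U(A/\theta)$ is nonzero. If all maps $U'\to U$ were zero, then $fu$ would have
image $0$ in $U'(A/\theta)$. That would give $f\bar u=0$, contrary to the
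injectivity of $f$.

So there is a nonzero map $g:U'\to U$, which is injective by the argument above.
By lemma \ref{bass} both $gf$ and $fg$ are invertible, and hence so is $f$.
\end{proof}

\begin{theorem}\label{star}
Suppose that $\V$ satisfies $(*)$. Then
$$\Clo(\V_*)\cong\cP^{[n_1]}\times\dots\times\cP^{[n_k]}\times\cA(R,R)$$
for some $k\ge0$ and some semisimple ring $R$.
\end{theorem}

\begin{proof}
By theorem \ref{decomp}, $I\cong U_1^{l_1}\times\dots\times U_q^{l_q}$, where the
$U_i$ are pairwise nonisomorphic minimal objects. A map $I^p\to U_i$ vanishes on
the axis of every factor $U_j$ with $j\ne i$. By lemma \ref{axes}(a) it does not
depend on these factors. Therefore
$$\Clo(\V_*)\cong\cC_1^{[l_1]}\times\dots\times\cC_q^{[l_q]},$$
where $\cC_i$ is the clone of all maps $U_i^p\to U_i$. It is enough to show that
each $\cC_i$ is either $\cP$ or $\cA(D,D)$ for a division ring $D$. Write
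$U=U_i$.

Suppose first that some map $U^p\to U$ is nonzero on two different axes. Its
restrictions to them are invertible. Setting the other variables to $0$ and
composing with the two inverses, we get a map $+:U\times U\to U$ with
$x+0=x=0+x$. By lemma \ref{axes}(a) this operation is commutative and associative,
and every endomorphism of $U$ is additive. By the same lemma every map
$t:U^p\to U$ satisfies
$$t(x_1,\dots,x_p)=t_1(x_1)+\dots+t_p(x_p),$$
where the $t_j$ are its restrictions to the axes. The map $(x,y)\mapsto(x,x+y)$ is
injective by the term condition. So it is invertible, and this gives additive
inverses. Thus the endomorphisms of $U$ form a ring $D$, which is a division ring
by lemma \ref{endo}, and $\cC_i=\cA(D,D)$.

Suppose now that every map $U^p\to U$ is nonzero on at most one axis. By lemma
\ref{axes}(a) it is either $0$ or $g(x_j)$, where $g$ belongs to the automorphism
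group $G$ of $U$. We must prove that $G$ is trivial. Notice that every map
$I^p\to U$ has the form $h(x_j)$ for some $j$ and some $h:I\to U$.

Choose an algebra $A$ and an element $u\ne0$ of $U(A)$. For $a,b\in A$ put
$$a\mathrel\theta b\iff h(a)\in G\cdot h(b)\ \text{ for all maps } h:I\to U .$$
By the last observation $\theta$ is a congruence. Present $U$ as a retract of
$I^n$, with coordinates $p_j:U\to I$, and let $\bar u$ be the image of $u$ in
$U(A/\theta)$. Let $g\in G$. Each composite $hp_j$ is zero or lies in $G$, so
$p_j(gu)\mathrel\theta p_j(u)$ for all $j$. Hence $g\bar u=\bar u$.

The retraction $I^n\to U$ has the form $h(x_j)$, so $hp_j(u)=u\ne0$ for these $h$
and $j$. Thus $p_j(u)$ is not $\theta$-related to $0$, and $\bar u\ne0$. The closed
subobject $\{x\mid gx=x\}$ of $U$ is therefore nonzero. By minimality it is $U$,
so $g=1$ and $\cC_i=\cP$.
\end{proof}

\begin{theorem}\label{main}
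For a variety $\V$ of signature $L$ the following are equivalent:
\begin{itemize}
\item[(i)] every algebra of $\V$ is projective;
\item[(ii)] every algebra of $\V$ with at most $(|L|+\aleph_0)^+$ generators is
projective;
\item[(iii)] the clone of $\V$ is semisimple.
\end{itemize}
\end{theorem}

\begin{proof}
Clearly (i) implies (ii), and (iii) implies (i) by lemma \ref{easy}. Assume (ii),
and let $e$ be the term of lemma \ref{e}. It satisfies $e(e(x))=e(x)$. Every
algebra of $\V$ has a one-element subalgebra, so $\Clo(\V)$ is a subclone of
$\cD=\Clo(\V_*)$. Every operation of $\cD$ has the form $t(x_1,\dots,x_p,0)$ with
$t\in\Clo(\V)$. We claim that $\Clo(\V)$ equals
$$\cD^e=\{f\in\cD\mid f(ex,\dots,ex)=ex\}.$$

The inclusion $\Clo(\V)\subseteq\cD^e$ is lemma \ref{e}. Conversely, let
$f=t(x_1,\dots,x_p,0)$ belong to $\cD^e$, and put $z=e(x_1)$. Then
$$t(z,\dots,z,0)=z=t(z,\dots,z,z).$$
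By the term condition $f=t(x_1,\dots,x_p,e(x_1))$, which lies in $\Clo(\V)$. The
claim is proved.

Write $\cD=\prod\cD_i$ as in theorem \ref{star}, and $e=(e_i)$. Then
$\Clo(\V)=\prod\cD_i^{e_i}$. Moreover, every operation of $\cD_i$ has the form
$t(x_1,\dots,x_p,0)$ with $t\in\cD_i^{e_i}$. It remains to identify the factors.

If $\cD_i=\cA(R,R)$, then $e_i$ is an idempotent of $R$. The operation
$\sum r_jx_j$ belongs to $\cD_i^{e_i}$ if and only if $(1-\sum r_j)e_i=0$. Hence
$\cD_i^{e_i}=\cA(R,R(1-e_i))$.

If $\cD_i=\cP^{[n]}$, then
$e_i(x_1,\dots,x_n)=(x_{\sigma(1)},\dots,x_{\sigma(n)})$ for a function
$\sigma:\{1,\dots,n\}\to\{0,\dots,n\}$, where $x_0$ stands for the base point. An
operation belongs to $\cD_i^{e_i}$ if and only if it obeys two rules:
\begin{itemize}
\item it assigns the $k$-th coordinate of an argument to the $j$-th output only
when $\sigma(k)=\sigma(j)$;
\item it assigns the base point to the $j$-th output only when $\sigma(j)=0$.
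\end{itemize}
For any $j$ and $k$, some unary operation of $\cP^{[n]}$ assigns the $k$-th
coordinate of its argument $x$ to the $j$-th output. Write this operation as
$t(x,0)$ with $t\in\cD_i^{e_i}$. Then $t$ makes the same assignment, so
$\sigma(j)=\sigma(k)$. Thus $\sigma$ is constant. If its value is $0$, then
$\cD_i^{e_i}=\cP^{[n]}$. Otherwise $\cD_i^{e_i}=\cS^{[n]}$.
\end{proof}

\begin{cor}
Every algebra of an idempotent variety is projective if and only if its clone is
$\cS\times\dots\times\cS\times\cA(R,0)$ for a semisimple ring $R$.
\end{cor}

\begin{proof}
The clones $\cP^{[n]}$, $\cS^{[n]}$ with $n>1$, and $\cA(R,K)$ with $K\ne0$ all
contain a unary operation other than the identity.
\end{proof}

\begin{cor}
If every algebra of a variety is projective, then every algebra is injective. In
contrast with the case of modules, the converse is false.
\end{cor}

\begin{proof}
By theorem \ref{main} and lemma \ref{easy} every embedding has a retraction. So
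every homomorphism extends along every embedding.

For the converse take pointed $G$-sets, where $G$ is a nontrivial group. Every
embedding has a retraction, which sends the complement to the base point. But the
surjection from $G\sqcup\{0\}$ onto the two-element pointed set has no section.
\end{proof}

Our last result shows that, for countable signatures, the cardinal $\aleph_1$ in
theorem \ref{main} cannot be lowered.

\begin{theorem}
In the variety of Boolean rings without unit every countably generated algebra is
projective, but some algebra with $\aleph_1$ generators is not.
\end{theorem}

\begin{proof}
Let $\pi:A\to B$ be a surjection, with $B$ countably generated and hence
countable. Adjoining units gives a surjection of Boolean algebras
$\pi^+:A^+\to B^+$ which commutes with the augmentations to $\mathbb F_2$. Every
nontrivial countable Boolean algebra is projective \cite{H}, so $\pi^+$ has a
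section. The section also commutes with the augmentations, so it restricts to a
section of $\pi$.

On the other hand, the equation $xy=0$ holds in $\mathbb F_2$ at $(0,0)$, $(0,1)$
and $(1,0)$, but not at $(1,1)$. By lemma \ref{rect}, condition $(*)$ fails.
\end{proof}

\end{document}
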